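# Existence and uniqueness of the integration factor for the exchanged heat without the canonical postulate

Claude

*Autonomous unpublished manuscript*

**Abstract**

An integration factor turns the exchanged heat $\delta Q$ into the differential of a state function. We determine when a universal factor exists and how far it is unique, assuming neither the canonical distribution nor a factorized form of the factor. The main requirement on the populations is that an uncoupled spectator does not change them. We prove that a local integration factor for a single three-level system forces the existence of an absolute temperature $T$ and an additive entropy for all finite systems, and we find all ensembles for which this happens. Two levels are not enough. We then prove that a constant multiple of $1/T$ is the only universal factor, even among arbitrary functions of the temperature, the displacements, the energy, the forces and finitely many of their derivatives. This fails if infinitely many derivatives are allowed.

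## I. Introduction

The heat absorbed in a quasi-static process depends on the path. A state function is obtained from it through an integration (or integrating) factor, a function $f$ for which $f\delta Q$ is exact. For one system such a factor is never unique: if $\delta Q=T\,dS$, then $\varphi(S)/T$ works for every smooth $\varphi$. The question is which factors are *universal*, that is, given by one rule for all systems.

Ma, Dong, Quan and Sun [1] showed that the universal factor is $\alpha/T$, with $\alpha$ constant, and used this to exclude the entransy [2] as a state function. Their proof assumes that the populations are canonical, that $f$ depends only on $T$ and a displacement $\lambda$, and that $f=g(T)h(\lambda)$. Weiss [3] had treated the ideal gas. Campisi [4] found all factors of the microcanonical ensemble and selected one through the ideal gas law. In axiomatic thermodynamics, Carathéodory [5] and Lieb and Yngvason [6] obtain the temperature from a second law imposed on composite systems as well as simple ones. Feinberg and Lavine [7] show that the temperature scale is unique up to a constant exactly when the theory contains enough Carnot cycles.

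Which ensembles have an integration factor at all is a question going back to Boltzmann [8]. The canonical distribution has been derived by identifying the thermodynamic entropy with the Gibbs–Shannon entropy [9], or by requiring uncoupled systems to be statistically independent [10]. If only their marginal distributions are required to be consistent, mixtures of canonical distributions appear, as Sandomirskiy, Sung, Tamuz and Wincelberg proved in the language of choice theory [11]. In physics such mixtures are known as superstatistics [12]. That theorem treats one environment at a time and says nothing about heat.

In this paper we remove all three assumptions of Ref. [1] and obtain two sharp results. Theorem 1 shows that the existence of an integration factor for all systems is decided by one three-level system, on an arbitrarily small range of its gaps, and it classifies the ensembles that pass this test. Theorem 2 shows that $1/T$ remains unique when the factor may depend in any way on finitely many response functions. To our knowledge both results are new, and Theorem 2 is new even for the canonical ensemble.

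Section II treats existence, Sec. III treats uniqueness and the entransy, and Sec. IV concludes.

## II. Proof of the criterion for the existence of an integration factor

We set $k_B=1$. The environment is described by a point $\theta$ of a connected smooth manifold $\Theta$ of any dimension. A spectrum is a vector $E\in\mathbb R^N$, with levels repeated according to their degeneracy. Two uncoupled bodies have the spectrum $E\oplus E'=(E_i+E'_j)_{i,j}$. A *spin* of gap $x$ has the spectrum $(0,x)$.

An *ensemble* assigns, for every $N$, a probability vector $p(\theta,E)$ that is smooth in $(\theta,E)$ and obeys three conditions.

- **(A1)** Permuting the levels permutes the populations.
- **(A2)** A spectator has no effect: $\sum_j p_{ij}(\theta,E\oplus E')=p_i(\theta,E)$.
- **(A3)** The excited population $q(\theta,x)$ of a spin tends to $0$ as $x\to\infty$.

Condition (A2) permits correlations between the two bodies. With a one-level spectator, it shows that $p$ is unchanged by a common shift of the levels.

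A *system* with $d$ displacements is a smooth map $\lambda\mapsto E(\lambda)\in\mathbb R^N$ on an open subset of $\mathbb R^d$. Its energy, forces and heat are

$$U=E\cdot p,\qquad Y_i=p\cdot\frac{\partial E}{\partial\lambda_i},\qquad \delta Q=dU-Y\cdot d\lambda=E\cdot dp. \tag{1}$$

An integration factor is a function $f$ with $f\delta Q=d\Lambda$ for a smooth $\Lambda$.

As an illustration, let $\theta$ and $\lambda$ be single variables and let $f=f(\theta,\lambda)$ be smooth. Write

$$\dot p=\frac{\partial p}{\partial\theta},\qquad k=\frac{d}{ds}\,p(\theta,sE)\Big|_{s=1}.$$

The matrix $\partial p_i/\partial E_j$ is symmetric in the canonical ensemble, and we show below that it is symmetric in every ensemble. Hence $\delta Q=(E\cdot\dot p)\,d\theta+(k\cdot\partial_\lambda E)\,d\lambda$, and $d(f\delta Q)=0$ reads

$$(k\,\partial_\theta f-f\dot p)\cdot\partial_\lambda E=(E\cdot\dot p)\,\partial_\lambda f .$$

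The vectors $E$ and $\partial_\lambda E$ can be chosen independently at a given point. A universal $f$ therefore satisfies

$$f\dot p=k\,\partial_\theta f,\qquad (E\cdot\dot p)\,\partial_\lambda f=0. \tag{2}$$

In the canonical ensemble $\theta=T$ and $\dot p=-k/T$, so Eq. (2) gives $f=\alpha/T$ with no factorization assumption.

For the general case, let $G_j(E)=e^{-E_j}/\sum_i e^{-E_i}$, and let $\Delta(E)=\sum_jG_j\ln(NG_j)\ge0$. For a probability measure $\mu$ on $(0,\infty)$ define

$$p^\mu(E)=\int G(\beta E)\,d\mu(\beta),\qquad K^\mu(E)=-\int\frac{\Delta(\beta E)}{\beta}\,d\mu(\beta), \tag{3}$$

and write $q^\mu(x)=\int(1+e^{\beta x})^{-1}d\mu$ for the excited population of a spin.

***Theorem 1:*** For any ensemble, the following statements are equivalent.

**(a)** For each $\theta_0$ there are $x_0,y_0>0$ such that the heat of the three-level system $E=(0,x,y)$ has a nowhere-vanishing integration factor in some neighborhood of $(\theta_0,x_0,y_0)$.

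**(b)** There are a smooth function $T:\Theta\to(0,\infty)$ and a single probability measure $\mu$ on $(0,\infty)$ such that, for all spectra,

$$p(\theta,E)=p^\mu\big(E/T(\theta)\big). \tag{4}$$

**(c)** There is a smooth function $T:\Theta\to(0,\infty)$ such that $\delta Q/T$ is exact for every system.

Under (b), $\delta Q=T\,dS$ with the additive entropy $S(T,E)=K^\mu(E/T)$. The equivalence fails if three levels are replaced by two.

The canonical ensemble is the case $\mu=\delta_1$, where $S$ is the Gibbs entropy minus $\ln N$.

The proof uses two lemmas. Apart from the form of its hypotheses, the first is the one-dimensional case of the theorem of Ref. [11], and we claim no novelty for it. We include a short proof based on Pólya's theorem [13]: *if a real polynomial $P$ is positive on $[0,\infty)$, then $(1+z)^MP(z)$ has nonnegative coefficients for large $M$.*

***Lemma 1:*** For each $\theta$ there is a probability measure $\mu_\theta$ on $(0,\infty)$ with $p(\theta,E)=p^{\mu_\theta}(E)$ for all $E$. Any probability measure $\mu$ on $(0,\infty)$ is determined by $q^\mu$.

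***Proof:*** Fix $\theta$. Consider the functions $\beta\mapsto O\cdot G(\beta E)$, where $E$ has rational entries and $O\in\mathbb R^N$. They extend continuously to $[-\infty,\infty]$. Sums and products of such functions have the same form on $E\oplus E'$. They include the constants and separate points, so they form a dense subalgebra of $C[-\infty,\infty]$.

We claim that $O\cdot G(\beta E)\ge0$ for all $\beta$ implies $O\cdot p(\theta,E)\ge0$. By adding an arbitrarily small constant to $O$, we may assume strict positivity on $[-\infty,\infty]$. After a shift, $E_j=n_j/n$ with integers $n_j\geq0$ whose minimum is $0$. Then $P(z)=\sum_jO_jz^{n_j}$ is positive on $[0,\infty)$.

Add $M$ spins of gap $1/n$ as spectators. By (A1), all states of total energy $l/n$ have the same population $\pi_l\ge0$. By (A2),

$$O\cdot p(\theta,E)=\sum_l\pi_l\,[z^l]\,(1+z)^MP(z),$$

where $[z^l]$ extracts a coefficient. Pólya's theorem proves the claim.

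Apply the claim to the difference of two such functions, represented on $E\oplus E'$. It follows that $O\cdot G(\beta E)\mapsto O\cdot p(\theta,E)$ is a well-defined, positive, normalized linear functional. By the Riesz theorem it is integration against a probability measure $\mu_\theta$ on $[-\infty,\infty]$.

Condition (A3) gives $\mu_\theta([-\infty,0])=0$. As $x\downarrow0$ through rationals, $q(\theta,x)$ tends to $\frac12[1-\mu_\theta(\{\infty\})]$. Since $q(\theta,0)=\frac12$, there is no mass at $\infty$. Continuity extends the representation to all real spectra.

For the last statement, let $\beta$ have law $\mu$. Let $\xi>0$ be independent of $\beta$, with $\Pr(\xi>x)=2/(1+e^x)$. Then $2q^\mu(x)=\Pr(\xi/\beta>x)$, so $q^\mu$ determines $\langle\xi^{it}\rangle\langle\beta^{-it}\rangle$ for all real $t$. The function $\langle\xi^z\rangle$ is holomorphic for $\operatorname{Re}z>-1$ and equals $1$ at $z=0$, so its zeros are isolated. By continuity, the characteristic function of $\ln\beta$ is determined. ∎

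We record some consequences. The function

$$F^\mu(E)=-\int\beta^{-1}\ln\Big(\frac1N\sum_je^{-\beta E_j}\Big)d\mu$$

lies between $\min E$ and $\max E$. Its gradient is $p^\mu$, and $K^\mu=E\cdot p^\mu-F^\mu$. Thus $\partial p_i/\partial E_j$ is symmetric, and

$$dK^\mu=E\cdot dp^\mu,\qquad |K^\mu|\le\max E-\min E. \tag{5}$$

If the levels are not all equal, then for $s>0$

$$\frac{d}{ds}K^\mu(sE)=-s\int\beta\,\mathrm{Var}_{G(s\beta E)}(E)\,d\mu<0. \tag{6}$$

The second lemma is the main step. It shows that a rescaling of the gaps which is allowed to depend on the spectrum must in fact be constant.

***Lemma 2:*** Let $\mu$ and $\nu$ be probability measures on $(0,\infty)$. Suppose that for each $(x,y)$ in a nonempty open subset of $(0,\infty)^2$ there is $r>0$ with

$$p^\nu(0,x,y)=p^\mu(0,rx,ry). \tag{7}$$

Then $\nu$ is the image of $\mu$ under a dilation $\beta\mapsto\rho\beta$.

***Proof:*** *Step 1: Eq. (7) holds on the whole quadrant.* If $|\arg z|<\pi/4$, then $\operatorname{Re}e^{-z}\ge-e^{-\pi/2}$. For $x$ and $y$ in this sector, $|1+e^{-\beta x}+e^{-\beta y}|>1/2$ for all $\beta>0$. Hence $p^\mu(0,x,y)$ and $p^\nu(0,x,y)$ are real analytic on $(0,\infty)^2$.

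The ground population $p_1^\mu(0,sx,sy)$ increases with $s$ from $1/3$ to $1$, with positive derivative. The first component of Eq. (7) therefore defines a unique analytic function $r(x,y)$ on the quadrant. The other components then hold everywhere by analytic continuation.

*Step 2: the limit $y\to\infty$.* Define $\rho(x)$ by $q^\nu(x)=q^\mu(\rho(x)x)$. As $y\to\infty$, we have $p_1^\nu(0,x,y)\to1-q^\nu(x)$ and $p^\mu_1(0,sx,sy)\to1-q^\mu(sx)$. Strict monotonicity in $s$ gives

$$\lim_{y\to\infty}r(x,y)=\rho(x). \tag{8}$$

By Lemma 1, it is enough to show that $\rho$ is constant. Suppose instead that $\rho(x_1)<\rho(x_2)$.

*Step 3: this assumption forces $\int\beta^{-1}d\nu=\infty$.* Let $\beta_\mu$ and $\beta_\nu$ be the lower ends of the two supports. The population $p_3^\mu(0,x,y)$ lies between $\frac13\int e^{-\beta y}d\mu$ and $\int e^{-\beta y}d\mu$. So $-y^{-1}\ln p_3^\mu\to\beta_\mu$ uniformly in $x$, and likewise for $\nu$. Equations (7) and (8) give $\beta_\nu=\rho(x_i)\beta_\mu$ for $i=1,2$. Hence $\beta_\mu=\beta_\nu=0$.

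Set $w^\mu(y)=\int e^{-\beta y}(2+e^{-\beta y})^{-1}d\mu$, a decreasing function. Splitting the integrals at $\beta=\varepsilon$ gives

$$w^\mu(y)\le p_3^\mu(0,x,y)\le e^{\varepsilon x}w^\mu(y)+e^{-\varepsilon y},\qquad w^\mu(y)\ge\tfrac13\,\mu\big((0,\varepsilon/2]\big)\,e^{-\varepsilon y/2}.$$

Since $\beta_\mu=0$, the last prefactor is positive for every $\varepsilon>0$. Thus $p_3^\mu(0,x,y)\sim w^\mu(y)$ as $y\to\infty$, uniformly for bounded $x$. The same holds for $\nu$. Equation (7) now yields

$$w^\nu(y)\sim w^\mu\big(r(x_i,y)\,y\big),\qquad i=1,2 .$$

Choose $\rho(x_1)<s_1<s_2<\rho(x_2)$. By Eq. (8) and monotonicity, both $w^\mu(s_1y)$ and $w^\mu(s_2y)$ are asymptotic to $w^\nu(y)$. With $\kappa=s_2/s_1>1$, this gives $w^\nu(\kappa y)\sim w^\nu(y)$.

In particular, $\kappa\, w^\nu(\kappa y)\ge w^\nu(y)$ for all $y$ beyond some $y_*$. The integrals of $w^\nu$ over the intervals $[\kappa^ny_*,\kappa^{n+1}y_*]$ are then nondecreasing in $n$. Therefore

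$$\ln\tfrac32\int\beta^{-1}d\nu=\int_0^\infty w^\nu(y)\,dy=\infty. \tag{9}$$

*Step 4: the contradiction.* For $E=(0,x,y)$, Eqs. (5) and (7) give

$$d\big[K^\mu(rE)\big]=rE\cdot dp^\nu(E)=r\,dK^\nu(E).$$

Taking the exterior derivative, we obtain $dr\wedge dK^\nu=0$.

As $\max(x,y)\to\infty$, the smallest of the three Gibbs weights tends to zero, so $\liminf\Delta(\beta E)\ge\ln\frac32$ for each $\beta$. Fatou's lemma and Eq. (9) imply $K^\nu\to-\infty$. By Eq. (6), each level set $K^\nu=-L<0$ then meets every ray of the quadrant exactly once, transversally. It is thus a connected smooth curve, and $r$ is constant on it.

For large $L$ this curve contains points $(x_1,y_1)$ and $(x_2,y_2)$. The bound in Eq. (5) shows that $y_1,y_2\to\infty$ as $L\to\infty$. Passing to the limit in $r(x_1,y_1)=r(x_2,y_2)$ gives $\rho(x_1)=\rho(x_2)$, a contradiction. ∎

***Proof of Theorem 1:*** Assume (a). Restrict to a path $\theta(t)$ near $\theta_0$, and let $\dot p$ denote the $t$-derivative at fixed $E$. The symmetry of $\partial p_i/\partial E_j$ gives

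$$\delta Q=(E\cdot\dot p)\,dt+k_2\,dx+k_3\,dy,\qquad d\,\delta Q=(\dot p_2\,dx+\dot p_3\,dy)\wedge dt .$$

A nonvanishing integration factor requires

$$0=\delta Q\wedge d\,\delta Q=(k_2\dot p_3-k_3\dot p_2)\,dx\wedge dy\wedge dt. \tag{10}$$

The components of $k$ sum to zero, as do those of $\dot p$. Also $E\cdot k<0$ by Eqs. (5) and (6). Hence $\dot p=c\,k$ with the smooth coefficient $c=(E\cdot\dot p)/(E\cdot k)$.

Let $r(t)$ solve $dr/dt=-r\,c(t,rE)$ with $r(0)=1$. Then

$$\frac{d}{dt}\,p\big(\theta(t),r(t)E\big)=\dot p+\frac1r\frac{dr}{dt}\,k=0 .$$

Take for $\theta(t)$ the straight segments from $\theta_0$ in a small coordinate ball, and take $(x,y)$ close to $(x_0,y_0)$. The solutions then stay in the neighborhood where Eq. (10) holds. For every $\theta$ in the ball we obtain Eq. (7) on an open set, with $\nu=\mu_{\theta_0}$ and $\mu=\mu_\theta$. By Lemma 2, these two measures are dilates of each other.

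Being dilates is an equivalence relation and $\Theta$ is connected, so all the $\mu_\theta$ are dilates of one measure $\mu$. This is Eq. (4). The function $T$ is smooth because $q(\theta,1)=q^\mu(1/T(\theta))$ and $q^\mu$ has a negative derivative. Thus (b) holds.

Assume (b). By Eq. (5),

$$\delta Q=T\,(E/T)\cdot dp^\mu(E/T)=T\,dK^\mu(E/T),$$

which proves (c). The entropy is additive because $\Delta(E\oplus E')=\Delta(E)+\Delta(E')$. Clearly (c) implies (a).

Finally, a spin has $\delta Q=x\,dq$, so $1/x$ is an integration factor in every ensemble. The ensemble with $\mu_\theta=\theta\delta_1+(1-\theta)\delta_2$, $0<\theta<1$, obeys (A1)–(A3), but no two of its measures are dilates. Two levels therefore do not suffice. ∎

In the canonical ensemble, proportional rescaling of all gaps is the known condition for a reversible quantum Carnot cycle [14]. Lemma 2 works in the opposite direction and derives the temperature ratio from the existence of some rescaling.

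One further test selects the canonical ensemble among those in Eq. (4). For two spins of equal gap $x>0$, the covariance of the excitations is the variance of $(1+e^{\beta x/T})^{-1}$ under $\mu$. If it vanishes for one $x$ and one $\theta$, then $\mu$ is a point mass, and every system is canonical at every $\theta$.

## III. Proof of the uniqueness of the integration factor $1/T$

Consider an ensemble of the form (4), with $T$ itself as the environment variable, ranging over an open interval $I$. Fix $d\ge1$ and $m\ge0$. The *data of order $m$* at a state are

$$J^m=\big(T,\ \lambda,\ U,\ Y,\ \text{all }(T,\lambda)\text{-derivatives of }U\text{ and }Y\text{ up to order }m\big). \tag{11}$$

For $m\geq1$ they include the heat capacity and the susceptibilities. A *universal factor of order $m$* is a function $f(J^m)$ that is an integration factor for every system with $d$ displacements. No regularity of $f$ is assumed.

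***Theorem 2:*** For every universal factor of finite order there is a constant $\alpha$ such that $f=\alpha/T$ wherever $\delta Q\ne0$. The associated state function is $\alpha S$, up to an additive constant. The conclusion fails for infinite order, already in the canonical ensemble.

***Proof:*** If all levels coincide, then $S=0$ and $\delta Q=0$. Otherwise $S<0$ and $\partial_TS>0$ by Eq. (6). We consider only states with $S<0$, and put $g=Tf$, so that $d\Lambda=g\,dS$.

*Step 1: $g$ is constant along adiabats.* In the local coordinates $(S,\lambda)$, the equation $d\Lambda=g\,dS$ says that $\Lambda$ is a function of $S$ alone, with derivative $g$. So $g$ is constant along any path of constant $S$.

*Step 2: $g$ is the same function of $S$ for all systems.* The idea of deforming one Hamiltonian into another appears in Ref. [4]. Here the deformation must also preserve the data at both ends.

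Let $(T_A,\lambda_A)$ and $(T_B,\lambda_B)$ be states of systems $A$ and $B$ with the same entropy $S_0<0$. We may assume $\lambda_A\ne\lambda_B$, since otherwise we can compare both with a copy of $A$ translated in $\lambda$.

By Eq. (6), $S(T_A,2E_A(\lambda_A))<S_0$. Use a cutoff to change $E_A$ outside a small ball about $\lambda_A$, so that it is defined on $\mathbb R^d$ and satisfies

$$S\big(T_A,2E_A(\lambda)\big)<S_0\quad\text{for all }\lambda. \tag{12}$$

Do the same for $B$. The data at the two states are unchanged.

Let $\ell(t)=\lambda_A+t(\lambda_B-\lambda_A)$, and let $t(\lambda)$ be an affine function with $t(\ell(t))=t$. Since $\partial_TS>0$, there is a smooth $\tau:\mathbb R\to I$ such that $(\tau(t),\ell(t))$ follows the adiabat of $A$ through $(T_A,\lambda_A)$ near $t=0$, and the adiabat of $B$ through $(T_B,\lambda_B)$ near $t=1$.

Choose smooth $u,v:\mathbb R\to[0,1]$ with $\max(u,v)=1$, such that $(u,v)=(1,0)$ near $t=0$ and $(u,v)=(0,1)$ near $t=1$. Set

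$$\hat E(\lambda)=u(t(\lambda))\,E_A(\lambda)\ \oplus\ v(t(\lambda))\,E_B(\lambda).$$

For each $t$, the function $r\mapsto S(\tau(t),r\hat E(\ell(t)))$ starts at $0$ and has a negative derivative for $r>0$. It falls below $S_0$, by additivity and Eq. (12) or its analogue for $B$. It therefore equals $S_0$ at a unique $r(t)$, which is smooth and equals $1$ near $t=0$ and $t=1$.

Consider the system $E(\lambda)=r(t(\lambda))\hat E(\lambda)$. Near $\lambda_A$ it is $A$ together with a spectator whose levels are all zero. Near $\lambda_B$ it is $B$ together with such a spectator. By (A2), its data at the two states are those of $A$ and $B$. The adiabat $(\tau(t),\ell(t))$ joins these states, so Step 1 shows that $g$ has the same value at both. Thus

$$g=\varphi(S)\quad\text{for a single function }\varphi\text{ on }(-\infty,0). \tag{13}$$

*Step 3: the entropy can be changed at fixed data.* Fix $T=T_0$ and $\lambda$, and use spectra that do not depend on $\lambda$. The only nontrivial data are then $U,\partial_TU,\dots,\partial_T^mU$.

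For a spin of gap $x$, put $\chi(x)=q^\mu(x/T_0)$ and $D=x\,d/dx$. From $T\,dS=x\,dq$ and $U=x\,q^\mu(x/T)$ we obtain, at $T=T_0$,

$$\partial_xS=T_0^{-1}D\chi,\qquad \partial_x\partial_T^nU=T_0^{-n}(1+D)P_n(D)\chi, \tag{14}$$

where $P_n(z)=(-1)^nz(z+1)\cdots(z+n-1)$ and $P_0=1$.

We claim that these $m+2$ functions, with $n=0,\dots,m$, are linearly independent on every interval $(0,\varepsilon)$. The polynomials $(1+z)P_n(z)$ have distinct degrees and vanish at $z=-1$, while $z$ does not vanish there. A linear relation would therefore give $R(D)\chi=0$ with a nonzero polynomial $R$. The function $\chi$ is analytic, by the sector estimate in Lemma 2, so this equation would hold on all of $(0,\infty)$.

Then $\chi(e^t)$ would be a bounded solution on $\mathbb R$ of a linear differential equation with constant coefficients. Such a solution is a trigonometric sum, and it is constant if it has a limit at $+\infty$. But $\chi(e^t)$ tends to $1/2$ at $-\infty$ and to $0$ at $+\infty$. This proves the claim.

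We can thus choose $m+2$ gaps $x_i\in(0,\varepsilon)$ at which the matrix of values of the functions (14) is invertible. By additivity, this matrix is the Jacobian of the map

$$(x_1,\dots,x_{m+2})\mapsto(S,U,\partial_TU,\dots,\partial_T^mU)$$

for $m+2$ uncoupled spins.

Given $S_0<0$, take $\varepsilon$ so small that these spins have entropy above $S_0$. Add a fixed spectator that brings the total entropy to $S_0$. This is possible because sufficiently many spins with a suitable common gap attain any negative entropy. By the inverse function theorem, we can now vary $S$ over an interval around $S_0$ while keeping $J^m$ fixed.

Since $g$ is a function of $J^m$, Eq. (13) shows that $\varphi$ is constant near $S_0$. As $S_0$ was arbitrary, $\varphi$ is a constant $\alpha$ on $(-\infty,0)$.

*Step 4: infinite order.* In the canonical ensemble, $U$ is analytic in $T$ on $(0,\infty)$. Its full Taylor series at one temperature therefore determines

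$$S=-\int_T^\infty\frac{\partial U}{\partial T'}\,\frac{dT'}{T'} .$$

So $\varphi(S)/T$ is a universal factor of infinite order for every smooth $\varphi$. ∎

The two theorems combine into a statement that does not presuppose an absolute temperature.

***Corollary:*** Take any ensemble for which $\Theta$ is an open interval and $\partial_\theta q(\theta,1)\ne0$, so that $\theta$ is a thermometer reading. Suppose that a nowhere-vanishing $f$ is an integration factor for all systems with $d$ displacements, where either

1. $d=1$ and $f$ is a smooth function of $(\theta,\lambda)$, or
2. $d\ge2$ and $f$ is any function of the data (11), written with $\theta$ in place of $T$.

Then the ensemble has the form (4), and $f=\alpha/T(\theta)$ wherever $\delta Q\neq0$.

***Proof:*** In the first case, Eq. (2) shows that $\dot p$ is parallel to $k$. This is Eq. (10), the only consequence of (a) used to derive (b). In the second case, the system $E=(0,\lambda_1,\lambda_2)$ gives (a) directly.

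In both cases Eq. (4) holds, and $dT/d\theta\ne0$ by the assumption on $q$. Data of order $m$ in $\theta$ are then functions of data of order $m$ in $T$, and Theorem 2 applies. ∎

These results also strengthen the objection to the entransy raised in Ref. [1]. In every ensemble of the form (4), a Carnot cycle with isothermal entropy change $S_2-S_1$ gives

$$\oint T\,\delta Q=(T_h^2-T_c^2)(S_2-S_1)\neq0 .$$

One might try to repair this by multiplying $T\delta Q$ by a correction built from the heat capacity or other response functions. By Theorem 2, any correction of finite order that works for all systems equals $\alpha/T^2$, and the resulting state function is again the entropy.

## IV. Conclusions

We have settled the existence and uniqueness of a universal integration factor for smooth ensembles on finite spectra that obey (A1)–(A3). The heat of every system is integrable exactly when the populations are a mixture of canonical distributions of fixed shape, with the environment setting only the scale $T$. A single three-level system decides whether this is so, and a two-level system cannot. When it is so, $\alpha/T$ is the only universal factor that can be built from finitely many local response functions, whereas infinitely many admit every $\varphi(S)/T$. The theorem of Ref. [1] is the special case of a canonical ensemble and a factorized $f(T,\lambda)$.
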